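\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}
\title{Cohomology of pure braid groups of punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
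We compute the rational cohomology of the ordered configuration spaces of a punctured surface of genus $g$ in all degrees up to $2g$, for any number of points. The answer is a closed formula for the character of the symmetric and symplectic groups, and we show that this formula fails in degree $2g+1$. We also prove that the integral homology is torsion free in degrees up to $g$.
\end{abstract}

\maketitle

\section{Introduction}
Fix integers $g,r\geq 1$, and let $\Sigma$ be the complement of $r$ points in a compact Riemann surface $\bar\Sigma$ of genus $g$. This paper concerns the ordered configuration spaces
\[
\Conf_n(\Sigma)=\{(z_1,\dots,z_n)\in\Sigma^n \mid z_s\neq z_t \text{ for } s\neq t\},
\]
which are the classifying spaces of the pure braid groups of $\Sigma$. For fixed $i$, the dimension of $H^i(\Conf_n(\Sigma);\Q)$ is a polynomial in $n$, and its $S_n$-character is given by a single character polynomial \cite{CEF}. The problem is to find these polynomials. We solve it for every $i$ and all $g\geq i/2$.

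Put $H=H^1(\bar\Sigma;\Q)$. For a partition $\lambda$ we denote the column lengths by $\lambda_1'\geq\lambda_2'\geq\cdots$ and the Schur function by $s_\lambda$. If $\lambda_1'\leq g$, then $H_{[\lambda]}$ is the corresponding irreducible representation of $\Sp(H)$. The mapping classes of $\Sigma$ that fix each puncture act on the cohomology, with composition factors of the form $H_{[\lambda]}$. We record these factors and the $S_n$-action in the sum of Frobenius characteristics
\[
\ch^i=\sum_{n\geq 0}\ch\big(H^i(\Conf_n(\Sigma);\Q)\otimes\sgn\big).
\]
This is a series of symmetric functions with coefficients in the representation ring of $\Sp(H)$. Our formula for it has three ingredients.
\begin{itemize}
\item The first is
\[
\alpha_0=\sum_{\lambda_1'\leq g}H_{[\lambda]}\,s_\lambda .
\]
\item If $\lambda_1'\geq g+2$ and $\lambda_1'+\lambda_2'\leq 2g+2$, let $\lambda^\flat$ be obtained from $\lambda$ by shortening the first column to length $2g+2-\lambda_1'$. Summing over these $\lambda$, we put
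\[
\alpha_1=\sum_\lambda H_{[\lambda^\flat]}\,s_\lambda .
\]
\item Let $\ell_k=\frac1k\sum_{d\mid k}\mu(d)\,p_d^{k/d}$ be the character of the length $k$ part of a free Lie algebra. Let $\Exp$ be the plethystic exponential, so that $\Exp(u)=\sum_k\Sym^k u$ and $\Exp(-u)=\sum_k(-1)^k\Lambda^k u$. We put
\[
\Theta=\Exp\Big((r-1)\,\ell_1+(H+r-1)\,\ell_2+(H+r-2)\sum_{k\geq3}\ell_k\Big).
\]
\end{itemize}
We write $(-)_k$ for the homogeneous part of degree $k$ of a symmetric function.

\begin{thm}\label{thm:main}$ $
\begin{enumerate}[(i)]
\item For all $i\leq 2g$,
\begin{equation}\label{equ:main}
\ch^i=\Big(\sum_{k\geq0}s_{(1^k)}\Big)\cdot\Big((\Theta\alpha_0)_i+(\Theta\alpha_1)_{i+1}\Big).
\end{equation}
\item For $i=2g+1$, the two sides of \eqref{equ:main} agree for $n=2g+1$ points and differ for $n=2g+2$ points.
\end{enumerate}
\end{thm}
Thus the $i$-th cohomology is determined, for all $n$ at once, in all but finitely many genera. Since $\Conf_n(\Sigma)$ has no cohomology above degree $n$, the theorem also gives the entire cohomology for $n\leq 2g+1$.

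To state the Betti numbers, let $\chi=2-2g-r$, and let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. Define integers $\beta_k$ and $\gamma_k$ by
\begin{align*}
\sum_k\beta_k\frac{z^k}{k!}&=e^z(1-z)^\chi,
&
\sum_k\gamma_k\frac{z^k}{k!}&=(1-z)^\chi\, e^{(1-2g)z+z^2/2}\sum_\lambda f^\lambda\dim H_{[\lambda^\flat]}\,\frac{z^{|\lambda|}}{|\lambda|!},
\end{align*}
where $\lambda$ runs over the partitions occurring in $\alpha_1$. In particular $\gamma_k=0$ for $k\leq g+1$.

\begin{cor}\label{cor:betti}
For all $i\leq 2g$ and all $n$,
\[
\dim H^i(\Conf_n(\Sigma);\Q)=(\beta_i+\gamma_i)\binom ni+\gamma_{i+1}\binom n{i+1}.
\]
\end{cor}
For example, for $g=2$ and $r=1$ the Betti numbers in degrees $1,2,3,4$ are
\[
4n,\qquad 19\binom n2,\qquad 106\binom n3+5\binom n4,\qquad 690\binom n4+68\binom n5 .
\]
In the lower half of the range we obtain the integral homology as well.

\begin{thm}\label{thm:integral}
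For all $i\leq g$ and all $n$, the group $H_i(\Conf_n(\Sigma);\Z)$ is free abelian of rank $\beta_i\binom ni$.
\end{thm}

The cohomology is computed by a complex of forests, whose differential cuts an edge and inserts the diagonal class. This is the Koszul complex of the equation $\sum_{c=1}^g[x_c,y_c]=0$ in a free Lie algebra. The Koszul homology of the components of length two is known from invariant theory, and it accounts for $\alpha_0$ and $\alpha_1$. Our main step is to show that, up to degree $2g$, all the longer components act on this homology like a regular sequence. We prove this by restricting to a Lagrangian in $H$ and then removing one handle at a time. The results do not extend in this form to higher degrees, by Theorem \ref{thm:main}(ii), and we do not treat closed surfaces.

For the plane, the Betti numbers and characters are due to Arnold \cite{Arnold} and Lehrer--Solomon \cite{LehrerSolomon}. For unordered configurations the Betti numbers are known in every genus \cite{BC,DK}. For ordered configurations in positive genus one has the models of Kriz \cite{Kriz} and Totaro \cite{Totaro}, and the stability theorems of \cite{Church,CEF}. Huang \cite{Huang} reduced the computation of the $S_n$-characters to the case $r=1$, and remarked that the character polynomials are in general not known explicitly. Pagaria \cite{Pagaria} computed the Betti numbers for the closed torus in degrees $\leq5$. As $\Conf_{n+1}$ of a torus is the product of the torus with $\Conf_n$ of the punctured torus, his computation goes further than Corollary \ref{cor:betti} when $g=1$. The mapping class group action has been studied in \cite{BMW,LooijengaStavrou,DupontHain}. We know of no earlier formula for the Betti numbers of $\Conf_n(\Sigma)$ in a range of degrees that grows with $g$.

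Finally, Felder, Naef and Willwacher \cite{FNW} used classical invariant theory to bound the cohomology of an edge cutting differential in large genus, for graph complexes related to Torelli groups. Proposition \ref{prop:index two} below is an argument of this kind, with the fundamental theorems of invariant theory replaced by a theorem of Sam, Snowden and Weyman \cite{SSW}.

\section{Notation and preliminaries}

\subsection{Notation}\label{sec:notation}
We work over a field $\kk$. It is arbitrary in sections \ref{sec:forest} and \ref{sec:colored}, and it is $\Q$ elsewhere. Let $V$ be a finite dimensional vector space and $L=\bigoplus_{k\geq1}L_k$ the free Lie algebra on $V$. We put
\[
E_k=L_k^*,\qquad E=\bigoplus_{k\geq1}E_k,
\]
and we denote the dual of the bracket by
\[
\delta:E\to E\otimes E,\qquad \delta\xi=\sum\xi'\otimes\xi''.
\]
It takes values in antisymmetric tensors, and it is injective on $E_{\geq2}$. Characters are always those of $\Sp(H)\times\GL(E_1)$, with $\dim V$ sufficiently large. Schur functors are denoted by $\bS_\lambda$.

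Our complexes carry two non-negative gradings. The \emph{size} is preserved by the differential, and $E_k$ has size $k$. The \emph{index} is lowered by one by the differential, and $H_q$ denotes the homology in index $q$. The \emph{degree} is the size minus the index. Graded vector spaces are placed in index $0$ unless otherwise stated, and they are finite dimensional in each size.

For a complex $C$, let $\kappa(C)$ be the least degree in which $H_q(C)\neq0$ for some $q\geq1$, or $\infty$ if there is none. We use the following properties.
\begin{itemize}
\item If $C$ has a filtration that is finite in each size, then $\kappa(C)$ is at least the minimum of $\kappa$ over the successive quotients.
\item If $D\subset C$ is a subcomplex, then $\kappa(D)\geq\min(\kappa(C),\kappa(C/D))$. Indeed, the connecting map $H_{q+1}(C/D)\to H_q(D)$ raises the degree by one.
\item If $N$ is a graded vector space concentrated in sizes $\geq w$, then $\kappa(N\otimes C)\geq w+\kappa(C)$.
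\end{itemize}

\subsection{Invariant theory of the symplectic group}
Let $U$ be a finite dimensional vector space. Multiplication by the symplectic form embeds $\Lambda^2U$ in $\Sym^2(H\otimes U)$. The homology of the corresponding Koszul complex is
\[
A_p(U):=H_p\big(\Sym(H\otimes U)\otimes\Lambda(\Lambda^2U)\big)=\Tor_p^{\Sym(\Lambda^2U)}\big(\Sym(H\otimes U),\Q\big).
\]
It is described by the following modification rule. If $\lambda_1'\leq g$, put $\iota(\lambda)=0$ and $\tau(\lambda)=\lambda$. Otherwise consider the border strip $\rho$ of $2(\lambda_1'-g-1)$ boxes that starts at the first box of the last row of $\lambda$. If $\rho$ exists, is non-empty, and $\lambda\setminus\rho$ is a partition, put
\[
\iota(\lambda)=\iota(\lambda\setminus\rho)+(\text{number of columns of }\rho),\qquad \tau(\lambda)=\tau(\lambda\setminus\rho).
\]
In all other cases put $\iota(\lambda)=\infty$.

\begin{thm}[Sam--Snowden--Weyman {\cite[Section 3]{SSW}}]\label{thm:SSW}
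As representations of $\Sp(H)\times\GL(U)$,
\[
A_p(U)\cong\bigoplus_{\iota(\lambda)=p}H_{[\tau(\lambda)]}\otimes\bS_\lambda U .
\]
\end{thm}

Only the following consequence is needed.

\begin{lemma}\label{lem:Ap}
The characters of $A_0(U)$ and $A_1(U)$ are $\alpha_0$ and $\alpha_1$. For $p\geq2$, the space $A_p(U)$ is concentrated in polynomial degrees $\geq2g+2p$ in $U$.
\end{lemma}
\begin{proof}
The case $p=0$ is immediate. Suppose that $0<\iota(\lambda)<\infty$, so that $\lambda_1'\geq g+2$. If $\rho$ lies in the first column, then $\lambda\setminus\rho$ has first column of length $2g+2-\lambda_1'\leq g$. Hence $\iota(\lambda)=1$ and $\tau(\lambda)=\lambda^\flat$. This happens exactly for the partitions occurring in $\alpha_1$.

Otherwise $\iota(\lambda)\geq2$, and $\rho$ has at least $\lambda_1'-\lambda_2'+2$ boxes. This gives $\lambda_1'+\lambda_2'\geq2g+4$, which proves the bound for $p=2$. The generators of $\Sym(\Lambda^2U)$ have polynomial degree $2$. So in a minimal free resolution the least polynomial degree of a generator increases by at least $2$ at each step, and the bound follows for all $p\geq2$.
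\end{proof}

\section{The forest complex}\label{sec:forest}

\subsection{Definition}
Here $H=H^1(\bar\Sigma;\kk)$, with symplectic basis $a_1,b_1,\dots,a_g,b_g$. We define
\[
K=\Sym(H\otimes E)\otimes\Lambda(E_{\geq2}).
\]
The index is the number of exterior factors. The differential is the derivation that vanishes on $H\otimes E$ and is given on exterior generators by
\begin{equation}\label{equ:d}
d\xi=\sum_{c=1}^g\sum(a_c\otimes\xi')(b_c\otimes\xi'').
\end{equation}
It is $\Sp(H)$-equivariant because $\delta\xi$ is antisymmetric. Let $W=H^1(\Sigma;\kk)/H$, which is a trivial representation of dimension $r-1$, and put
\[
K_\Sigma=K\otimes\Sym(W\otimes E).
\]
For a finite set $S$, take $V=\kk^S$. We denote by $K(S)$ and $K_\Sigma(S)$ the multilinear parts, in which each element of $S$ occurs exactly once.

\subsection{Comparison with configuration spaces}\label{sec:comparison}
We recall the Leray spectral sequence of the inclusion $\Conf_n(\Sigma)\subset\Sigma^n$ from \cite[Theorems 1 and 2]{Totaro}. It is multiplicative, and it is natural for forgetting points and for orientation preserving open embeddings of surfaces. Its second page is generated over $H^\bullet(\Sigma^n)$ by classes $G_{st}=G_{ts}$ of degree $1$. The relations are $G_{st}^2=0$, the Arnold relations, and $G_{st}(x_s-x_t)=0$ for $x\in H^\bullet(\Sigma)$. The differential sends $G_{st}$ to the diagonal class. This class is restricted from $\bar\Sigma\times\bar\Sigma$, so up to sign it is $\sum_c(a_c\otimes b_c-b_c\otimes a_c)$.

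The second page is therefore spanned by forests on $\{1,\dots,n\}$, in which each tree is either unlabeled or labeled by a class in $H^1(\Sigma)$. After twisting by the sign, the trees on a given set, modulo the Arnold relations, are dual to the multilinear Lie words on that set. The sum over all ways to remove one edge is dual to the bracket \cite{Sinha,SinhaWalter}. Labeled trees are closed, since $H^2(\Sigma)=0$. After the twist, labeled trees commute and unlabeled trees anticommute. So the second page, tensored with $\sgn$, is the multilinear part of
\begin{equation}\label{equ:page}
K_\Sigma\otimes\Lambda(E_1)\qquad\text{for }V=\kk^n .
\end{equation}
The factor $\Lambda(E_1)$ records the unlabeled isolated vertices. It does not contribute to the cohomological degree, which is the degree in $K_\Sigma$. This is a case of the well-known description of the second page as a Chevalley--Eilenberg complex, see \cite{Getzler,Knudsen}.

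Forgetting the $S_n$-action, the second page is $\bigoplus_{S\subset\{1,\dots,n\}}K_\Sigma(S)$.

\begin{lemma}\label{lem:degeneration}$ $
\begin{enumerate}[(i)]
\item Over any field, the elements of index $0$ are permanent cycles.
\item Over $\Q$, the series $\ch^i$ is the product of $\sum_k s_{(1^k)}$ and the character of the degree $i$ part of $H_\bullet(K)\otimes\Sym(W\otimes E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $K_\Sigma(S)$ of index $0$ has degree $|S|$. It is pulled back from the spectral sequence for configurations indexed by $S$, whose second page vanishes above degree $|S|$. This proves (i).

For (ii) we first show that the differentials $d_s$ vanish for $s\geq3$. If $r=1$, this is Totaro's weight argument, see \cite[Section 4]{Totaro} and \cite[Section 2]{Huang}. Namely, $H^1(\Sigma)$ is pure of weight $1$ and $G_{st}$ has weight $2$. So the term in bidegree $(p,k)$ is pure of weight $p+2k$, and only $d_2$ preserves the weight.

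If $r>1$, the third page is $H_\bullet(K)\otimes\Sym(W\otimes E)\otimes\Lambda(E_1)$. It is spanned by products of classes restricted from a once punctured surface with classes of index $0$. Both kinds are permanent cycles.

Finally, \eqref{equ:page} depends on a splitting of $H^1(\Sigma)\to W$. It is equivariant for mapping classes after passing to the associated graded for the number of labels in $W$. This does not change composition factors.
\end{proof}

\section{Colored complexes, and proof of Theorem \ref{thm:integral}}\label{sec:colored}

\subsection{Definition}
The right-hand side of \eqref{equ:d} is linear in the variables $b_c\otimes E$. We use this to reduce to tensor products of two-term complexes.

Let $P=\Sym(E)$, let $\fm\subset P$ be the augmentation ideal, and put $R_g=P^{\otimes g}$. Here $g=0$ is allowed. We call the variables in the $c$-th factor the variables of \emph{color} $c$, and write $\xi_{(c)}$ for the copy of $\xi\in E$ in that factor. It stands for $a_c\otimes\xi$.

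Let $F$ and $G$ be positively graded vector spaces, and let $\phi:F\to E\otimes G$, $f\mapsto\sum f'\otimes f''$, preserve the size. We define a complex of free $R_g$-modules in indices $1$ and $0$ by
\[
C_g(\phi)=\Big(F\otimes R_g\longrightarrow\bigoplus_{c=1}^g Ge_c\otimes R_g\Big),
\qquad
f\mapsto\sum_{c=1}^g\sum f''e_c\otimes f'_{(c)} .
\]
Here $Ge_c$ is a copy of $G$. Tensor products of these complexes with each other, or with $R_g$-modules, are taken over $R_g$.

\subsection{Removing one color}\label{sec:one color}
Let $M=M_1\otimes M'$, where $M_1$ is $P$ or $\fm$ in color $1$, and $M'$ is a graded module over the ring $R_{g-1}$ of the other colors. Write $M_1^t=M_1\cap\Sym^tE$. Then $C_g(\phi)\otimes M$ is the direct sum, over $t\geq-1$, of the complexes of $R_{g-1}$-modules
\[
C^t=\Big(F\otimes M_1^t\otimes M'\longrightarrow
\big(Ge_1\otimes M_1^{t+1}\otimes M'\big)\oplus\bigoplus_{c=2}^g Ge_c\otimes M_1^t\otimes M'\Big).
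\]
The variables of color $1$ map $C^t$ to $C^{t+1}$. Hence the sums $C^{\geq t}$ form a filtration by subcomplexes of $R_g$-modules, and this filtration is finite in each size.

Let $U$ be the part of $M_1$ of least size. Thus $U=\kk$ if $M_1=P$, and $U=E_1$ if $M_1=\fm$. Put
\[
Z(\phi,U)=\ker\Big(F\otimes U\to G\otimes M_1,\quad f\otimes u\mapsto\sum f''\otimes f'u\Big),
\]
and let $\phi_U:Z(\phi,U)\to E\otimes(G\otimes U)$ be the restriction of $\phi\otimes\mathrm{id}$. Note that $Z(\phi,\kk)=\ker\phi$.

\begin{lemma}\label{lem:one color}
Each $C^t$ has a subcomplex such that the subcomplex and the quotient are homotopy equivalent, over $R_{g-1}$, to direct sums of complexes of the following types.
\begin{enumerate}[(a)]
\item $N\otimes M'$, where the sizes occurring in the vector space $N$ occur in $G\otimes M_1$.
\item $N\otimes C_{g-1}(\phi)\otimes M'$, where the sizes occurring in $N$ occur in $M_1/U$.
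\item $C_{g-1}(\phi_U)\otimes M'$.
\end{enumerate}
Type (b) is not needed if $t\leq0$, and type (c) is not needed if $Z(\phi,U)=0$.
\end{lemma}
\begin{proof}
Let $U^t=U\cap M_1^t$, which is $U$ or $0$. Define the subcomplex by replacing $M_1^t$ with $U^t$ and keeping the $e_1$-summand unchanged. The quotient is $(M_1^t/U^t)\otimes C_{g-1}(\phi)\otimes M'$. It is of type (b), and it vanishes for $t\leq0$.

If $U^t=0$, the subcomplex is of type (a). If $U^t=U$, choose a graded complement of $Z(\phi,U)$ in $F\otimes U$. The $e_1$-component of the differential maps this complement isomorphically onto a subspace $I\subset G\otimes M_1^{t+1}$. Cancelling this isomorphism splits off a contractible complex and leaves
\[
\big((G\otimes M_1^{t+1})/I\big)\otimes M'\ \oplus\ C_{g-1}(\phi_U)\otimes M' .
\]
If $Z(\phi,U)=0$, the second summand is $(G\otimes U)^{\oplus(g-1)}\otimes M'$, which is of type (a).
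\end{proof}

The lemma will be applied to the first factor of a tensor product. Let $Y=C_g(\phi_2)\otimes\cdots\otimes C_g(\phi_m)$, and let $\bar Y$ be obtained from $Y$ by setting the variables of color $1$ to zero. Since $Y$ is free over $R_g$, the complex $C_g(\phi)\otimes Y\otimes M$ has a filtration with quotients $C^t\otimes_{R_{g-1}}\bar Y$. Setting color $1$ to zero turns $C_g(\phi_j)$ into the direct sum of $C_{g-1}(\phi_j)$ and a free module in index $0$. Therefore
\begin{equation}\label{equ:Ybar}
\bar Y=\bigoplus_{J\subset\{2,\dots,m\}}N_J\otimes\bigotimes_{j\in J}C_{g-1}(\phi_j)
\end{equation}
for graded vector spaces $N_J$ in sizes $\geq0$.

\begin{prop}\label{prop:first bound}
Let $\phi_j:F_j\to E\otimes G_j$ be injective, with $F_j$ in sizes $\geq2$ and $G_j$ in sizes $\geq1$. Then
\[
\kappa\big(C_g(\phi_1)\otimes\cdots\otimes C_g(\phi_m)\big)\geq g+1 .
\]
\end{prop}
\begin{proof}
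For $m=0$ we have $\kappa=\infty$, so let $m\geq1$. For $g=0$ the complex is $F_1\otimes\cdots\otimes F_m$ in index $m$, and it lies in degrees $\geq m$. For $g\geq1$ apply Lemma \ref{lem:one color} to $\phi_1$ and $M=R_g$. Only types (a) and (b) occur, and in both $N$ lies in sizes $\geq1$. By \eqref{equ:Ybar} and induction on $g$, their tensor products with $\bar Y$ have $\kappa\geq1+g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:integral}}
We claim that $\kappa(K(S))\geq g+1$ over any field. Take $S$ to be a set of integers. Decompose $E=\bigoplus_{s\in S}E^{(s)}$ according to the least element $s$ of $S$ that occurs in the multidegree. Filter $K(S)$ by the sum of these least elements, taken over all exterior factors and all factors in $b_c\otimes E$. By \eqref{equ:d} the differential does not decrease this sum. The associated graded differential is given by the components
\[
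\delta^{(s)}:E_{\geq2}^{(s)}\to E\otimes E^{(s)}
\]
of $\delta$. They are injective, since every Lie monomial of length $\geq2$ is, up to sign, a bracket whose second entry contains the least variable.

In a multilinear monomial, distinct factors have distinct least elements. So the associated graded complex is the multilinear part of
\[
\bigoplus_{J\subset S}\ \bigotimes_{s\in J}C_g(\delta^{(s)}).
\]
Proposition \ref{prop:first bound} proves the claim. The same bound follows for $K_\Sigma(S)$.

In a degree $i\leq g$, the third page of the spectral sequence is therefore the sum of the spaces $H_0(K_\Sigma(S))$ with $|S|=i$. By Lemma \ref{lem:degeneration}(i), no later differential starts in a degree $\leq g$. Hence this sum has the same dimension as $H^i(\Conf_n(\Sigma);\kk)$.

For $|S|=i\leq g$, the complex $K_\Sigma(S)$ lies in degrees $\leq g$, so $\dim H_0$ is its Euler characteristic with respect to the index. The multilinear Lie words on $k$ letters span a space of dimension $(k-1)!$ over every field. These Euler characteristics thus have exponential generating function
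\begin{equation}\label{equ:euler}
\exp\Big((2g+r-1)\sum_{k\geq1}\frac{z^k}k-\sum_{k\geq2}\frac{z^k}k\Big)=e^z(1-z)^\chi .
\end{equation}
So $\dim H^i(\Conf_n(\Sigma);\kk)=\beta_i\binom ni$ for all $i\leq g$ and all $\kk$. The integral homology is finitely generated, and the theorem follows from the universal coefficient theorem. \hfill\qed

\section{Degree bounds in characteristic zero}
From now on $\kk=\Q$. In Proposition \ref{prop:first bound} each color improved the bound by one. Once the components of length two are left out, each color improves it by two. Let
\[
\phi:E_{\geq3}\to E\otimes E_{\geq2}
\]
be $\delta$ followed by the projection. It is injective, because $L_k=[V,L_{k-1}]$. Let
\[
\psi=\phi_{E_1}:Z(\phi,E_1)\to E\otimes(E_{\geq2}\otimes E_1).
\]

\subsection{A lemma on free Lie algebras}

\begin{lemma}\label{lem:Lie}
The space $Z(\phi,E_1)$ is contained in $E_3\otimes E_1$, and $Z(\psi,E_1)=0$.
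\end{lemma}
\begin{proof}
View $P$ as a ring of polynomial functions on $L$, and view $f\in E_k\otimes E_1$ as a bilinear form $f(u,l)$ on $V\times L_k$. Then $f\in Z(\phi,E_1)$ means that $f(v,[v+x,y])=0$ for all $v\in V$ and $x,y\in L_{\geq2}$. Equivalently,
\begin{equation}\label{equ:Z}
f(v,[v,y])=0\qquad\text{and}\qquad f(v,[x,y])=0 .
\end{equation}
Let $k\geq4$ and $y\in L_{k-2}$. The expression $f(u,[v,[w,y]])$ is antisymmetric in $u,v$ by the first equation. It is symmetric in $v,w$ by the second equation and the Jacobi identity. Hence it vanishes. The elements $[v,[w,y]]$ span $L_k$, so $f=0$.

An element of $Z(\psi,E_1)$ is therefore a trilinear form $f(u_1,u_2,l)$ on $V\times V\times L_3$ that satisfies the first equation of \eqref{equ:Z} in each of its first two arguments. So
\[
f(u_1,u_2,[v,[w_1,w_2]])
\]
is alternating in $u_1,u_2,v$ and in $w_1,w_2$. By the Jacobi identity it lies in the kernel of the map
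\[
\Lambda^3V^*\otimes\Lambda^2V^*\to\Lambda^2V^*\otimes\Lambda^3V^*
\]
that antisymmetrizes the last three arguments. Up to a nonzero scalar, this is the lowering operator of $\mathfrak{sl}_2$ on $\Lambda^5(V^*\otimes\Q^2)$, from weight $1$ to weight $-1$. It is bijective, so $f=0$.
\end{proof}

\subsection{The improved bound for colored complexes}

\begin{prop}\label{prop:second bound}
Let $g,m\geq0$.
\begin{enumerate}[(i)]
\item If $M=M_1\otimes\cdots\otimes M_g$ with each $M_c$ equal to $P$ or $\fm$, then $\kappa\big(C_g(\phi)^{\otimes m}\otimes M\big)\geq2g+1$.
\item We have $\kappa\big(C_g(\psi)\otimes C_g(\phi)^{\otimes m}\otimes\fm^{\otimes g}\big)\geq2g+3$.
\end{enumerate}
\end{prop}
\begin{proof}
We prove both statements by induction on $g$. They hold for $g=0$, because $C_0(\phi)$ lies in degrees $\geq2$ and $C_0(\psi)$ lies in degree $3$. Let $g\geq1$. In each case below we apply Lemma \ref{lem:one color} to the first tensor factor, and $Y$ denotes the product of the remaining factors. By \eqref{equ:Ybar}, the complex $\bar Y$ is a sum of powers of $C_{g-1}(\phi)$ tensored with vector spaces.

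For (ii), type (c) is not needed, by Lemma \ref{lem:Lie}. In type (a) the sizes of $N$ occur in $E_{\geq2}\otimes E_1\otimes\fm$, so they are $\geq4$. Statement (i) for $g-1$ gives the bound $4+(2g-1)$. In type (b) the sizes of $N$ occur in $\fm/E_1$, so they are $\geq2$. Statement (ii) for $g-1$ gives the bound $2+(2g+1)$. This proves (ii).

For (i) we may assume $m\geq1$. We use a second induction on the number of factors $M_c$ equal to $P$. Suppose first that there are none. In types (a) and (b) the sizes of $N$ are $\geq2$, and statement (i) for $g-1$ gives the bound $2+(2g-1)$. In type (c), statement (ii) for $g-1$ gives the bound $2g+1$.

Now suppose that some factor is $P$. After permuting the colors, $M=P\otimes M'$. Put $M^+=\fm\otimes M'$. The subcomplex $D=C^{\geq1}$ of section \ref{sec:one color} is the same for $C_g(\phi)\otimes M$ and for $C_g(\phi)\otimes M^+$, and
\[
(C_g(\phi)\otimes M^+)/D=E_{\geq2}\otimes E\otimes M' .
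\]
The tensor product of this quotient with $Y$ has $\kappa\geq3+(2g-1)$, by (i) for $g-1$. By the second induction we also have $\kappa(C_g(\phi)\otimes Y\otimes M^+)\geq2g+1$. The subcomplex property of section \ref{sec:notation} now gives
\[
\kappa(D\otimes Y)\geq2g+1 .
\]
The quotient $(C_g(\phi)\otimes M)/D$ is filtered with quotients $C^{-1}$ and $C^0$. Since $\phi$ is injective, these involve only type (a), with $N$ in sizes $\geq2$. Their tensor products with $\bar Y$ have $\kappa\geq2+(2g-1)$. This proves (i).
\end{proof}

\subsection{Passing to the Lagrangian Grassmannian}
Put $A_p=A_p(E_1)$ and $B=\Sym(H\otimes E_{\geq2})$. As $E_2=\Lambda^2E_1$, the homology of the subcomplex $\Sym(H\otimes E_1)\otimes\Lambda(E_2)$ of $K$ is $A_\bullet$. Each $A_p$ is a module over $\Sym(H\otimes E_1)$. So we may define
\[
T_{j,p}=H_j\big(A_p\otimes B\otimes\Lambda(E_{\geq3})\big),
\]
where the differential is \eqref{equ:d} and $j$ counts the factors in $\Lambda(E_{\geq3})$. We give $T_{j,p}$ the index $j+p$. The next proof uses the geometric technique of Kempf, Lascoux and Weyman \cite[Chapter 5]{Weyman}.

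\begin{prop}\label{prop:row zero}
For $j\geq1$, the space $T_{j,0}$ vanishes in degrees $\leq2g$.
\end{prop}
\begin{proof}
Let $\LG$ be the Grassmannian of Lagrangian subspaces of $H$, and let $\cQ$ be the tautological quotient bundle of rank $g$. By the Borel--Weil--Bott theorem, $\bS_\lambda\cQ$ has no higher cohomology and has global sections $H_{[\lambda]}$, for $\lambda_1'\leq g$. The map $\bS_\lambda H\to H^0(\LG,\bS_\lambda\cQ)$ is nonzero, hence surjective. By the Cauchy formula,
\[
\Sym(H\otimes E_1)\to H^0\big(\LG,\Sym(\cQ\otimes E_1)\big)
\]
is surjective. The symplectic form maps to zero in $\Lambda^2\cQ$, so this map factors through $A_0$. Both $A_0$ and the target have character $\alpha_0$, so they are isomorphic as algebras.

Hence $A_0\otimes B\otimes\Lambda(E_{\geq3})$ is the complex of global sections of
\[
\cK=\Sym(\cQ\otimes E_1)\otimes B\otimes\Lambda(E_{\geq3}).
\]
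In each size, $\cK$ is a bounded complex of $\Sp(H)$-equivariant vector bundles without higher cohomology. Since $\LG$ is homogeneous, the differentials have constant rank, and the homology sheaves $\cH_j$ can be computed in one fiber.

Take the fiber at the Lagrangian spanned by $b_1,\dots,b_g$. There the variables $b_c\otimes E_1$ are set to zero. The variables $a_c\otimes E$ generate $R_g$, and we identify $b_c\otimes E_{\geq2}$ with $E_{\geq2}e_c$. By \eqref{equ:d} the fiber is
\[
\bigoplus_{m\geq0}\Sym^m_{R_g}C_g(\phi),
\]
with symmetric powers taken in the graded sense. In characteristic zero these are direct summands of the tensor powers. By Proposition \ref{prop:second bound}(i), the size $k$ part of $\cH_j$ vanishes whenever $j\geq1$ and $k-j\leq2g$.

By the hypercohomology spectral sequence, $T_{j,0}$ has a filtration by subquotients of the groups $H^s(\LG,\cH_{j+s})$, for $s\geq0$. If $j\geq1$ and $k-j\leq2g$, all of these vanish in size $k$.
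\end{proof}

\subsection{Vanishing in index at least two}

\begin{prop}\label{prop:index two}
For $q\geq2$, the space $H_q(K)$ vanishes in degrees $\leq2g+1$.
\end{prop}
\begin{proof}
In a fixed size we may replace $E$ by a finite dimensional truncation. Choose a graded complement $N$ of $\delta(E_{\geq2})$ in $\Lambda^2E$. Then
\[
\Sym(\Lambda^2E)=\Sym(E_{\geq2})\otimes\Sym(N)
\qquad\text{and}\qquad
H_q(K)=\Tor_q^{\Sym(E_{\geq2})}\big(\Sym(H\otimes E),\Q\big).
\]
The minimal free resolution of $\Sym(H\otimes E)$ over $\Sym(\Lambda^2E)$ has terms $A_q(E)\otimes\Sym(\Lambda^2E)$. It is also a free resolution over $\Sym(E_{\geq2})$. So $H_q(K)$ is a subquotient of $A_q(E)\otimes\Sym(N)$.

The size is at least the polynomial degree in $E$. By Lemma \ref{lem:Ap} it is at least $2g+2q$, so the degree is at least $2g+q\geq2g+2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:betti}}

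\subsection{Proof of part (i) of Theorem \ref{thm:main}}
Regard $K$ as a double complex, with $p$ counting the exterior factors in $E_2$ and $j$ those in $E_{\geq3}$. Taking homology first in the direction of $p$ gives an equivariant spectral sequence
\[
T_{j,p}\Longrightarrow H_{j+p}(K).
\]
Its differentials go from position $(j,p)$ to $(j-s,p+s-1)$, for $s\geq2$. They preserve the size and raise the degree by one.

For $p\geq2$, Lemma \ref{lem:Ap} shows that $T_{j,p}$ lies in degrees $\geq(2g+2p)-p\geq2g+2$. For $j\geq1$, Proposition \ref{prop:row zero} shows that $T_{j,0}$ lies in degrees $\geq2g+1$. So no nonzero differential starts or ends at $T_{j,1}$ in a degree $\leq2g$. For $j\geq1$ these groups contribute to $H_{j+1}(K)$, which vanishes in these degrees by Proposition \ref{prop:index two}. We conclude that
\begin{equation}\label{equ:regular}
T_{j,0}=T_{j,1}=0\qquad\text{for $j\geq1$, in all degrees $\leq2g$.}
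\end{equation}

Let $\Theta_1$ denote $\Theta$ for $r=1$. It is the equivariant Euler characteristic of $B\otimes\Lambda(E_{\geq3})$. By \eqref{equ:regular}, the complex $A_p\otimes B\otimes\Lambda(E_{\geq3})$ has homology only for $j=0$, in sizes $\leq2g+1$ if $p=0$ and in sizes $\leq2g+2$ if $p=1$. Taking Euler characteristics gives the following two statements.
\begin{itemize}
\item In sizes $\leq2g+1$, the space $H_0(K)=T_{0,0}$ has character $\Theta_1\alpha_0$.
\item In sizes $\leq2g+2$, the space $T_{0,1}$ has character $\Theta_1\alpha_1$.
\end{itemize}
In sizes $\leq2g+2$ we also have $T_{2,0}=0$, so there is an exact sequence
\begin{equation}\label{equ:H1}
0\to T_{0,1}\to H_1(K)\to T_{1,0}\to0 .
\end{equation}

Let $i\leq2g$. By Proposition \ref{prop:index two}, the degree $i$ part of $H_\bullet(K)$ consists of $H_0(K)$ in size $i$ and $H_1(K)$ in size $i+1$. In the latter size $T_{1,0}=0$. So this part has character
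\[
(\Theta_1\alpha_0)_i+(\Theta_1\alpha_1)_{i+1}.
\]
The factor $\Sym(W\otimes E)$ lies in index $0$ and has character $\Exp((r-1)\sum_{k\geq1}\ell_k)$. Multiplying by it turns $\Theta_1$ into $\Theta$. Now \eqref{equ:main} follows from Lemma \ref{lem:degeneration}(ii). \hfill\qed

\subsection{Proof of part (ii) of Theorem \ref{thm:main}}
For $i=2g+1$ the preceding argument still applies, except that $T_{1,0}$ need not vanish in \eqref{equ:H1}. So the left-hand side of \eqref{equ:main} exceeds the right-hand side by $\sum_k s_{(1^k)}$ times the character of $T_{1,0}$ in size $2g+2$. The difference is zero for $n=2g+1$, and it remains to show that $T_{1,0}\neq0$ in size $2g+2$. We do this by isolating an irreducible summand, as Pagaria \cite{Pagaria} does in genus one.

Let $\nu=(2^{g-1},1)$. It has $g$ rows, so $H_{[\nu]}\otimes\bS_\nu E_1$ occurs in $A_0$. We have $E_3=\bS_{(2,1)}E_1$, and $\nu$ and $(2,1)$ are complementary in the rectangle $(2^{g+1})$. Hence the part of $A_0\otimes E_3$ of size $2g+2$ contains
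\begin{equation}\label{equ:class}
H_{[\nu]}\otimes\bS_{(2^{g+1})}E_1 .
\end{equation}
The differential maps $A_0\otimes E_3$ to $A_0\otimes H\otimes E_2$. By Pieri's rule, $\bS_\lambda E_1\otimes\Lambda^2E_1$ contains $\bS_{(2^{g+1})}E_1$ only for $\lambda=(2^{g-1},1,1)$. This partition has $g+1$ rows and does not occur in $A_0$. So \eqref{equ:class} consists of cycles.

For $\xi\in E_{\geq3}$, every term of $d\xi$ has a factor in $H\otimes E_{\geq2}$. So all boundaries lie in the ideal generated by $H\otimes E_{\geq2}$, which meets $A_0\otimes E_3$ trivially. Thus \eqref{equ:class} injects into $T_{1,0}$. \hfill\qed

\subsection{Proof of Corollary \ref{cor:betti}}
Send a representation of $\Sp(H)\times\GL(E_1)$ to the exponential generating function of the dimensions of its multilinear parts. This is a ring homomorphism that takes $\Exp$ to $\exp$, with
\[
s_\lambda\mapsto f^\lambda\frac{z^{|\lambda|}}{|\lambda|!},\qquad
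\ell_k\mapsto\frac{z^k}k,\qquad
\Theta\mapsto(1-z)^\chi e^{(1-2g)z+z^2/2}.
\]
So $(\Theta\alpha_1)_k$ is sent to $\gamma_kz^k/k!$.

By Lemma \ref{lem:Ap}, in sizes $\leq2g+3$ the difference $\alpha_0-\alpha_1$ is the Euler characteristic $\Exp(H\ell_1-\ell_2)$ of the Koszul complex computing $A_\bullet$. Comparing with \eqref{equ:euler}, we see that $(\Theta\alpha_0)_i$ is sent to $(\beta_i+\gamma_i)z^i/i!$ for $i\leq2g$. Finally, $\sum_k s_{(1^k)}$ is sent to $e^z$. The corollary follows by taking the coefficient of $z^n/n!$ in \eqref{equ:main}. \hfill\qed

\end{document}
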